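\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAp}{Theorem A$'$}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmBp}{Theorem B$'$}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bpd}{\bar\partial}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\HPV}{\mathrm{HPV}}
\newcommand{\HDF}{\mathrm{HDF}}
\newcommand{\id}{\mathrm{id}}
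\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of non-degeneracy for the\\
bulk and boundary traces of Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doryn and Lazaroiu showed that the cohomological bulk and boundary
traces of a holomorphic Landau-Ginzburg pair with compact critical set
are non-degenerate. We obtain both results, under the same hypotheses,
from one short argument. The homotopy which contracts the twisted
Dolbeault complex away from the critical set has order zero, so it
gives an $L^2$ estimate on a relatively compact open set, whatever the
boundary of that set. Finite-dimensionality and duality then follow
from interior elliptic regularity and Rellich's lemma. The proof uses
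no spectral sequences, no finiteness theorem for coherent sheaves and
no duality theory for locally convex spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}

Babalic, Doryn, Lazaroiu and Tavakol \cite{BDLT} constructed bulk and
boundary traces for B-type Landau-Ginzburg models and conjectured that
they are non-degenerate on cohomology. This was proved by Doryn and
Lazaroiu \cite{DL}. We give a simpler proof of their theorems, which we
begin by stating.

Let $X$ be a connected, paracompact and non-compact complex manifold of
dimension $d$, carrying a holomorphic volume form $\Omega$. Let
$W:X\to\C$ be holomorphic and non-constant, and let $Z_W$ be the zero
set of $\partial W$. No K\"ahler metric is assumed to exist.

The \emph{bulk algebra} $\HPV(X,W)$ is the cohomology of the
supercommutative dg-algebra:
\[
\PV(X)=\bigoplus_{i,j=0}^d\cA^i(X,\wedge^jTX),\qquad
\delta_W=\bpd+\iota_W,\qquad \iota_W=-\mathbf{i}\,\partial W\lrcorner\,.
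\]
Here $\cA^i$ stands for smooth $(0,i)$-forms, and the summand labelled
$(i,j)$ has degree $i-j$. When $Z_W$ is compact, the forms with compact
support compute the same cohomology (this is reproved below). The
\emph{bulk trace} is then defined on compactly supported
representatives by:
\[
\Tr_\Omega[u]=\int_X\Omega\wedge(\Omega\lrcorner u).
\]

\begin{ThmA}
If $Z_W$ is compact, then $\HPV(X,W)$ is finite-dimensional and the
bilinear form $(u_1,u_2)\mapsto\Tr_\Omega(u_1u_2)$ is non-degenerate.
Thus $\Tr_\Omega$ makes $\HPV(X,W)$ a $\Z$-graded supercommutative
Frobenius algebra.
\end{ThmA}

Write $\cK_W$ for the Koszul complex of sheaves $(\wedge TX,\iota_W)$,
with $\wedge^jTX$ in degree $-j$.

\begin{ThmAp}
If $Z_W$ is compact, then $\Omega$ determines isomorphisms
$\mathbb{H}^k(\cK_W)\simeq\mathbb{H}^{-k}(\cK_W)^\vee$ for
$-d\le k\le d$.
\end{ThmAp}

A \emph{holomorphic factorization} $a=(E,D)$ consists of a holomorphic
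vector superbundle $E$ and an odd holomorphic endomorphism $D$ with
$D^2=W\id_E$. These are the objects of a $\Z_2$-graded category
$\HDF(X,W)$. Its morphism space $\Hom(a_1,a_2)$ is the cohomology of
$\cA(X,Hom(E_1,E_2))$ with respect to $\bpd+\fd$, where:
\[
\fd f=D_2f-(-1)^{|f|}fD_1 .
\]
When $Z_W$ is compact, the \emph{boundary trace} on $\Hom(a,a)$ is
likewise defined on compactly supported representatives:
\[
\tr^\Omega_a[u]=\int_X\Omega\wedge\str(u).
\]

\begin{ThmB}
If $Z_W$ is compact, then for all factorizations $a_1,a_2$ the space
$\Hom(a_1,a_2)$ is finite-dimensional and the pairing:
\[
\Hom(a_1,a_2)\times\Hom(a_2,a_1)\to\C,\qquad
(t_1,t_2)\mapsto\tr^\Omega_{a_2}(t_1t_2)
\]
is non-degenerate. The traces are graded cyclic and have parity $d$, so
they make $\HDF(X,W)$ a Calabi-Yau supercategory of signature
$d\bmod 2$.
\end{ThmB}

Write $\Sigma$ for the functor which reverses the grading of a
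factorization.

\begin{ThmBp}
If $Z_W$ is compact, then the even subcategory of $\HDF(X,W)$ has Serre
functor $\Sigma^d$.
\end{ThmBp}

The proof in \cite{DL} takes finite-dimensionality from \cite{BDLT}. It
then applies duality for complexes of Fr\'echet-Schwartz spaces to
Serre's pairing of forms with currents \cite{Serre}, and returns from
currents to forms by sheaf theory and spectral sequences. The shortest
general proof of Theorem A that we know is due to M.-L.~Li \cite{Li2},
who treats a wider class of Koszul complexes, but not factorizations;
see \cite{Li1} for complete K\"ahler manifolds. That proof rests on
three similar inputs: finiteness of hypercohomology, a duality theorem
for complexes of locally convex spaces, and the Dolbeault resolution by
currents.

Harmonic forms have also been used, under additional hypotheses.
S.~Li and Wen \cite{LW} prove non-degeneracy of the bulk pairing when
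$X$ has a complete K\"ahler metric of bounded geometry and $W$ obeys a
growth condition. Wen and Fan \cite{WF} study a twisted $\bpd$-Neumann
problem on pseudoconvex domains.

We use harmonic forms with no additional hypothesis. There is an odd
form $h$ such that $e=1-\delta h$ has compact support, where $\delta$
is the twisted differential. Thus:
\[
w=ew+\delta(hw)+h\,\delta w .
\]
Formulas of this kind appear in Li, Li and Saito \cite[\S2.2]{LLS} and
in \cite{Li2}, where they produce compactly supported representatives.
Our observation is that the formula is also an a priori estimate. On a
relatively compact neighborhood of $\supp e$, any $w$ orthogonal to the
exact forms satisfies $\|w\|\le\|ew\|+C\|\delta w\|$, so no analysis at
the boundary or at infinity is needed. The two steps that follow are
classical in method, and we give them in full. They are the compactness
argument for closed range, as in H\"ormander \cite[\S1.1]{Hor}, and the
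Hodge star argument for Serre duality on compact manifolds. Only
definitions are taken from \cite{BDLT,DL}.

Section \ref{sec:elliptic} states the two local facts from analysis
that we quote. Section \ref{sec:duality} proves a duality theorem for
twisted Dolbeault algebras. Sections \ref{sec:bulk} and
\ref{sec:boundary} apply it to $\wedge TX$ and to $End(E)$.

\paragraph{Notations and conventions}
For a holomorphic vector superbundle $Q$, we grade
$\cA(X,Q)=\bigoplus_i\cA^i(X,Q)$ by total parity, written $|\cdot|$. A
subscript $c$ indicates compact support. A product on $Q$, an odd
endomorphism $\fd$ of $Q$ and a bundle map $\tau:Q\to\cO_X$ are
extended to forms by:
\begin{gather*}
(\omega\otimes p)(\eta\otimes q)=(-1)^{|p||\eta|}(\omega\wedge\eta)\otimes pq,\\
\fd(\omega\otimes q)=(-1)^{|\omega|}\omega\otimes\fd q,\qquad
\tau(\omega\otimes q)=\tau(q)\,\omega .
\end{gather*}
The integral of a form means the integral of its $(d,d)$ component.
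Hermitian products are linear in the first argument.

\section{Local properties of elliptic operators}
\label{sec:elliptic}

Let $P$ be a first order elliptic operator with smooth coefficients,
acting on sections of a Hermitian vector bundle over a Riemannian
manifold $U$. The manifold need not be compact or complete. Derivatives
of $L^2$ sections are taken in the sense of distributions.

\begin{Proposition}\label{prop:elliptic}
The following statements hold:
\begin{enumerate}
\item If $w\in L^2(U)$ and $Pw$ is smooth, then $w$ is smooth.
\item If the sequences $(w_n)$ and $(Pw_n)$ are bounded in $L^2(U)$ and
$K\subset U$ is compact, then a subsequence of $(w_n)$ converges in
$L^2(K)$.
\end{enumerate}
\end{Proposition}

The first statement is interior regularity. For the second, the
interior elliptic estimate bounds $w_n$ in the Sobolev space $H^1$ near
$K$, and Rellich's lemma applies. See \cite[Chapter 4, and Chapter 5,
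\S11]{Taylor} or \cite[Chapter 6]{Warner}.

\section{Duality for twisted Dolbeault algebras}
\label{sec:duality}

This section contains the argument common to the bulk and the boundary.

\subsection{Admissible triples}

\begin{Definition}\label{def:adm}
Let $Q$ be a holomorphic bundle of finite-dimensional unital
associative superalgebras on $X$, and let $\fd:Q\to Q$ and
$\tau:Q\to\cO_X$ be holomorphic bundle maps. We call $(Q,\fd,\tau)$
\emph{admissible} if:
\begin{enumerate}
\item[(a)] $\fd$ is an odd derivation of each fiber, and $\fd^2=0$.
\item[(b)] $\tau\circ\fd=0$, and the form $(p,q)\mapsto\tau(pq)$ is
non-degenerate on each fiber.
\item[(c)] There is a compact set $Z\subset X$ such that, near each
point of $X\setminus Z$, the equation $\fd s=1$ is solved by an odd
smooth section $s$ of $Q$.
\end{enumerate}
\end{Definition}

Fix such a triple, and put $A=\cA(X,Q)$ and $A_c=\cA_c(X,Q)$. By (a),
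the operator $\delta=\bpd+\fd$ is an odd derivation of $A$ with
$\delta^2=0$. The words closed and exact will refer to $\delta$.
Define:
\[
I(u)=\int_X\Omega\wedge\tau(u),\qquad u\in A_c .
\]
By (b), we have
$\Omega\wedge\tau(\delta u)=\Omega\wedge\bpd\tau(u)
=(-1)^d\,\mathrm{d}(\Omega\wedge\tau(u))$.
Hence $I\circ\delta=0$ on $A_c$, by Stokes' theorem.

\begin{Theorem}\label{thm:main}
For every admissible triple:
\begin{enumerate}
\item The inclusion $A_c\subset A$ is a quasi-isomorphism, so $I$
induces a linear form on $\rH(A)$.
\item The space $\rH(A)$ is finite-dimensional.
\item The bilinear form $(u,v)\mapsto I(uv)$ on $\rH(A)$ is
non-degenerate.
\end{enumerate}
\end{Theorem}

The next three subsections prove these statements in order.

\subsection{The homotopy formula}

\begin{Lemma}\label{lem:unit}
There is an odd element $h\in A$ such that the even closed element
$e=1-\delta h$ has compact support.
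\end{Lemma}

\begin{proof}
Cover $X$ by a relatively compact open neighborhood of $Z$ and by open
sets carrying sections $s_\nu$ as in (c). Let $\{\chi,\chi_\nu\}$ be a
subordinate partition of unity, so that $\chi$ has compact support. The
section $s=\sum_\nu\chi_\nu s_\nu$ satisfies $\fd s=1-\chi$. Consider
the even closed element:
\[
r=1-\delta s=\chi-\bpd s .
\]
Outside $\supp\chi$ it is a $(0,1)$-form, so $r^{d+1}$ vanishes there.
Setting $h=s(1+r+\dots+r^d)$, we obtain
$\delta h=(1-r)(1+r+\dots+r^d)=1-r^{d+1}$.
\end{proof}

For any smooth or distributional $Q$-valued $(0,\bullet)$-form $w$ on
an open subset of $X$, the Leibniz rule gives:
\begin{equation}\label{eq:homotopy}
w=ew+\delta(hw)+h\,\delta w .
\end{equation}
Since $hA_c\subset A_c$, the chain map $A\to A_c$ given by
$w\mapsto ew$ is a homotopy inverse of the inclusion. This proves part
1 of Theorem \ref{thm:main}.

\subsection{Harmonic forms on a relatively compact open set}

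Choose Hermitian metrics on $X$ and $Q$, and a relatively compact open
set $U\supset\supp e$. These choices are arbitrary. Let $L$ be the
Hilbert space of $L^2$ sections of $\wedge\bar T^*X\otimes Q$ over $U$,
with inner product $(\cdot,\cdot)$. Every element of $A$ is bounded on
$U$, so it restricts to an element of $L$ and acts boundedly on $L$ by
multiplication. Set:
\[
\cD=\{w\in L:\delta w\in L\},\qquad
\cN=\{w\in L:\delta w=0\},\qquad
\cB=\delta\cD,\qquad
\cH=\cN\cap\cB^\perp .
\]
The subspace $\cN$ is closed in $L$ and contains $\cB$. Exact elements
of $A$ restrict to elements of $\cB$.

Let $\delta^\dagger$ be the formal adjoint of $\delta$. Since $\fd$ has
order zero, the operator $P=\delta+\delta^\dagger$ has the same
principal symbol as $\bpd+\bpd^\dagger$, and is therefore elliptic. An
element $w\in\cB^\perp$ is orthogonal to $\delta\cA_c(U,Q)$, which
means that $\delta^\dagger w=0$. Thus:
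\begin{equation}\label{eq:P}
Pw=\delta w\qquad\text{for all } w\in\cB^\perp .
\end{equation}

\begin{Lemma}\label{lem:compact}
Every bounded sequence $(w_n)$ in $\cD\cap\cB^\perp$ with
$\|\delta w_n\|\to0$ has a subsequence which converges in $L$.
\end{Lemma}

\begin{proof}
Let $w\in\cD\cap\cB^\perp$. Formula \eqref{eq:homotopy} shows that
$hw\in\cD$, so $\delta(hw)$ lies in $\cB$ and is orthogonal to $w$.
Taking the inner product of \eqref{eq:homotopy} with $w$ gives
$\|w\|^2=(ew,w)+(h\,\delta w,w)$. Hence:
\begin{equation}\label{eq:estimate}
\|w\|\le\|ew\|+C\|\delta w\|,
\end{equation}
where $C$ is the norm of multiplication by $h$ on $L$. By \eqref{eq:P}
and Proposition \ref{prop:elliptic}(2) with $K=\supp e$, we can pass to
a subsequence for which $ew_n$ converges. Applying \eqref{eq:estimate}
to $w_n-w_m$ shows that this subsequence of $(w_n)$ is Cauchy.
\end{proof}

\begin{Proposition}\label{prop:harmonic}
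The space $\cH$ is finite-dimensional. Moreover, restriction to $U$
followed by orthogonal projection onto $\cH$ induces an injection
$\rH(A)\to\cH$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:compact}, the closed unit ball of $\cH$ is compact,
so $\dim\cH<\infty$.

There is a constant $C'$ such that $\|w\|\le C'\|\delta w\|$ on
$\cD\cap\cN^\perp$. Otherwise this space would contain unit vectors
$w_n$ with $\|\delta w_n\|\to0$. Since $\cN^\perp\subset\cB^\perp$, a
subsequence would converge by Lemma \ref{lem:compact}, and its limit
would be a unit vector in $\cN\cap\cN^\perp=0$.

It follows that $\cB=\delta(\cD\cap\cN^\perp)$ is closed. Indeed, if
$w_n\in\cD\cap\cN^\perp$ and $\delta w_n\to b$, then $(w_n)$ is Cauchy
and its limit $w$ satisfies $\delta w=b$. Therefore
$\cN=\cH\oplus\cB$.

The map $\rH(A)\to\cH$ is well defined because $\cH\perp\cB$. Suppose
that a closed element $u\in A$ has projection zero. Then
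$u|_U=\delta w$ for some $w\in\cD\cap\cN^\perp$. By \eqref{eq:P} we
have $Pw=u|_U$, so $w$ is smooth by Proposition
\ref{prop:elliptic}(1). Hence $ew$ extends by zero to an element of
$A_c$ with $\delta(ew)=eu$. Now \eqref{eq:homotopy} gives
$u=\delta(ew+hu)$ on all of $X$.
\end{proof}

This proves part 2 of Theorem \ref{thm:main}.

\subsection{Non-degeneracy of the cohomological pairing}

\begin{proof}[Proof of part 3 of Theorem \ref{thm:main}]
Let $u\in A$ be closed and not exact, and let $\alpha$ be the
projection of $u|_U$ onto $\cH$. Then $\alpha\ne0$ by Proposition
\ref{prop:harmonic}, and $\alpha$ is smooth because $P\alpha=0$.

The $(d,d)$ component of $\Omega\wedge\tau(\varphi\psi)$ is a
non-degenerate bilinear form in $\varphi,\psi$ on each fiber of
$\wedge\bar T^*X\otimes Q$. Indeed, up to Koszul signs it is the tensor
product of the wedge pairing with the form in (b). Representing the
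pointwise Hermitian product with $\alpha$ through this form, we obtain
$\beta\in\cA(U,Q)$ such that:
\[
I(\varphi\beta)=(\varphi,\alpha)\qquad\text{for all }\varphi\in\cA_c(U,Q).
\]
For homogeneous $\varphi$, the identity $I(\delta(\varphi\beta))=0$
gives:
\[
-(-1)^{|\varphi|}I(\varphi\,\delta\beta)=I\big((\delta\varphi)\beta\big)
=(\delta\varphi,\alpha)=0 .
\]
Hence $\delta\beta=0$, and $v=e\beta$ extends by zero to a closed
element of $A_c$. The element $u-ue=u\,\delta h$ is exact, being the
product of a closed element and an exact one, so it is orthogonal to
$\alpha$. Taking $\varphi=ue$, we find:
\[
I(uv)=(ue,\alpha)=(u,\alpha)=\|\alpha\|^2>0 .
\]
Thus the bilinear form on $\rH(A)$ has zero left kernel. Since $\rH(A)$
is finite-dimensional, its right kernel is zero as well.
\end{proof}

\section{Non-degeneracy in the bulk sector}
\label{sec:bulk}

From now on, $Z_W$ is assumed compact. Near any point outside $Z_W$, we
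can choose holomorphic coordinates and an index $j$ for which
$\partial_jW=\partial W/\partial z_j$ does not vanish.

\subsection{Proof of Theorem A}

\begin{proof}
Take $Q=\wedge TX$ and $\fd=\iota_W$. Let $\tau$ be contraction with
$\Omega$ on $\wedge^dTX$ and zero on the other summands. Contraction
with a one-form is an odd derivation of square zero, which gives (a).
The image of $\iota_W$ has no component in $\wedge^dTX$, and the wedge
pairing into $\wedge^dTX$ is non-degenerate, which gives (b). Condition
(c) holds with $Z=Z_W$ and:
\[
s=\frac{\mathbf{i}}{\partial_jW}\,\frac{\partial}{\partial z_j}.
\]
We have $\rH(A)=\HPV(X,W)$, and $I$ induces $\Tr_\Omega$ up to an
overall sign fixed by the convention for contraction. Theorem
\ref{thm:main} gives the result.
\end{proof}

\subsection{Proof of Theorem A$'$}

\begin{proof}
By the Dolbeault lemma, the sheaves of smooth $(0,\bullet)$-forms with
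values in $\wedge TX$ form a fine resolution of the bounded complex
$\cK_W$. Hence $\mathbb{H}^k(\cK_W)\simeq\HPV^k(X,W)$. The trace
depends only on the component in $\cA^d(X,\wedge^dTX)$, which has
degree zero. The form in Theorem A therefore pairs $\HPV^k(X,W)$
perfectly with $\HPV^{-k}(X,W)$.
\end{proof}

\section{Non-degeneracy in the boundary sector}
\label{sec:boundary}

For a superbundle $E$, let $\gamma_E$ be the operator equal to $+1$ on
the even part and to $-1$ on the odd part, so that
$\str f=\tr(\gamma_Ef)$.

\subsection{Proof of Theorem B}

\begin{proof}
For a factorization $a=(E,D)$, take $Q=End(E)$ and $\tau=\str$, and let
$\fd$ be the supercommutator with $D$. Condition (a) holds because
$D^2=W\id_E$ is central. Condition (b) holds because the supertrace
vanishes on supercommutators and the form $\tr(\gamma_Efg)$ is
non-degenerate. Differentiating $D^2=W\id_E$ in a homogeneous local
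holomorphic frame gives the standard identity
$D\,(\partial_jD)+(\partial_jD)\,D=(\partial_jW)\,\id_E$. Hence (c)
holds with $Z=Z_W$ and:
\[
s=\frac{\partial_jD}{\partial_jW}.
\]
Theorem \ref{thm:main} thus applies, with $\rH(A)=\Hom(a,a)$ and
$I=\tr^\Omega_a$.

Now take $a=a_1\oplus a_2$. Since $D$ is block diagonal, we have
$\Hom(a,a)=\bigoplus_{m,n}\Hom(a_m,a_n)$, so each summand is
finite-dimensional. The supertrace sees only diagonal blocks. Hence
$\Hom(a_m,a_n)$ pairs to zero with every summand except
$\Hom(a_n,a_m)$, and the non-degenerate form on $\Hom(a,a)$ restricts
to a non-degenerate pairing of $\Hom(a_1,a_2)$ with $\Hom(a_2,a_1)$.
This restriction is $\tr^\Omega_{a_2}(t_1t_2)$.

Finally, graded cyclicity follows from the pointwise identity
$\str(uv)=(-1)^{|u||v|}\str(vu)$. The traces have parity $d$ because
only $(0,d)$-forms with values in even endomorphisms contribute to
them.
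\end{proof}

\subsection{Proof of Theorem B$'$}

The functor $\Sigma$ exchanges the even and odd parts of $E$, and
leaves $D$ and all morphisms unchanged as underlying maps. In
particular, $\Sigma^2=\id$. We must construct isomorphisms
$\Hom^{\hat0}(a,\Sigma^db)\simeq\Hom^{\hat0}(b,a)^\vee$ which are
natural in $a$ and $b$, where $\Hom^{\hat0}$ denotes even morphisms.

\begin{proof}
For $b=(E,D)$, define $\theta_b:\Sigma^db\to b$ to be the identity if
$d$ is even and $\gamma_E$ if $d$ is odd. Since $\gamma_E$ is
holomorphic and anticommutes with $D$, this is a closed isomorphism of
parity $d$. The sign rule gives $\theta_{b'}\Sigma^d(t)=t\,\theta_b$
for every even morphism $t:b\to b'$. By Theorem B, the pairing:
\[
\Hom^{\hat0}(a,\Sigma^db)\times\Hom^{\hat0}(b,a)\to\C,\qquad
(g,f)\mapsto\tr^\Omega_b(\theta_b\,gf)
\]
is perfect. It is natural in $a$ by associativity. It is natural in $b$
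because, for even $t:b\to b'$ and $f:b'\to a$, cyclicity gives:
\[
\tr^\Omega_{b'}\big(\theta_{b'}\Sigma^d(t)\,gf\big)
=\tr^\Omega_{b'}(t\,\theta_b\,gf)=\tr^\Omega_b(\theta_b\,gft).\qedhere
\]
\end{proof}

\end{document}
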